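\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Sp{\mathbb{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cW{\mathcal{W}}
\newcommand\e{\varepsilon}
\newcommand\jb[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Modified scattering for elliptic equations without analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of $\Delta u=f(x,u,\nabla u)$ near infinity in $\R^d$. For certain analytic $f$, C\^ote and Laurent built a scattering operator which matches them with harmonic functions. We construct a bicontinuous one-to-one correspondence for superlinear nonlinearities that are only Lipschitz. It applies to $\Delta u=\kappa|u|^{p-1}u$ for every $d\ge2$ and every real $p>1$, and it classifies the finite energy solutions of the energy critical equation in all dimensions.

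The correspondence is a modified scattering operator, and a modification is necessary. We prove that a nonzero fast decaying solution of the power equation scatters in the original sense if and only if $(d-2)p>d$ and either $p$ is an odd integer or $|x|^{d-2}u$ has a nonzero limit. Close to a point, we extend the original correspondence to all analytic semilinear systems, including harmonic maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and setting of the problem}

This article classifies, through their asymptotics, the solutions of
\begin{equation}\label{eq}
\Delta u=f(x,u,\nabla u)
\end{equation}
that are defined outside a ball of $\R^d$ and decay fast enough for $f$ to be a perturbation. The model is the energy critical equation $\Delta u=\kappa|u|^{4/(d-2)}u$.

C\^ote and Laurent \cite{CL} discovered that such a classification can take the form of a scattering operator. For $\Delta u=\kappa u^p$ with $(d,p)\in\{(3,5),(4,3),(6,2)\}$, they show that the finite energy solutions near infinity are in bijection with the decaying harmonic functions $u_L$ \cite[Theorem 1.2]{CL}. The difference $u-u_L$ tends to zero in a norm which measures each spherical harmonic at its own decay rate. They also treat the other integers $p>\frac d{d-2}$ under a decay assumption, and harmonic maps into analytic manifolds. Their method needs $f$ to be analytic, which is the reason for the restriction on the dimension.

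One would like the same theorem for all dimensions and exponents. We show that it is false, and we determine exactly which solutions scatter. The obstruction is that a non-smooth nonlinearity lets a slowly decaying mode excite modes of arbitrarily high degree, well above their natural size. We then show that the one-to-one correspondence survives, provided that the coefficient of degree $\ell$ is read after subtracting an exact \emph{nonlinear} solution built from the lower coefficients. The point is to choose these solutions so that the sequences of coefficients which occur are precisely those of the convergent harmonic series.

It is classical that solutions of linear elliptic inequalities have a harmonic leading term, and that one can prescribe this term for linear equations \cite{Be,AN,CF}. Here infinitely many terms have to be controlled together. On a fixed bounded domain, the solutions near a given one can be parametrized by those of the linearized equation (see \cite{JNS}), but such a parametrization depends on the domain and does not pass to germs. As in \cite{CL} and \cite{BC}, we use the radius as a time variable. The idea of cutting off the nonlinearity and separating the modes by spectral gaps comes from dynamical systems. The closest models are Lu's Hartman--Grobman theorem for reaction-diffusion equations \cite{Lu} and, in an analytic setting, the normalization map of Foias and Saut \cite{FS}.

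\subsection{The functional setting}

Let $d\ge2$. Functions take values in $\R^N$, and a solution is a $C^1$ function which satisfies the equation in the sense of distributions. We write $r=|x|$ and
\[|u|_1=|u|+|x||\nabla u|.\]
The sphere $\Sp=\Sp^{d-1}$ carries its normalized measure, $\|\cdot\|$ is the norm of $L^2(\Sp)$, and $P_\ell$ is the projection on the space $E_\ell$ of spherical harmonics of degree $\ell\in\N=\{0,1,\dots\}$. We put $\jb\ell=1+\ell$.

Fix $\alpha\ge0$. For $z=(y,\xi)\in\R^N\times\R^{Nd}$, let $[z]_x=|x|^\alpha(|y|+|x||\xi|)$. We assume that $f$ is measurable, that $f(x,0)=0$, and that for some $K>0$ and $\gamma\in(0,1]$,
\begin{equation}\label{H}\tag{H}
|x|^{\alpha+2}|f(x,z)-f(x,z')|\le K\big([z]_x+[z']_x+|x|^{-1}\big)^\gamma[z-z']_x
\end{equation}
whenever $|x|$ is large and $[z]_x$, $[z']_x$ are small.

Let $\cN_\alpha$ be the set of germs at infinity of solutions of \eqref{eq} such that $|u|_1=O(r^{-\alpha-\eta})$ for some $\eta>0$. Let $\cH_\alpha$ be the same set for $f=0$. If $\ell_0$ is the least $\ell\in\N$ with $\ell+d-2>\alpha$, the elements of $\cH_\alpha$ are the series
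\[h=\sum_{\ell\ge\ell_0}h_\ell,\qquad h_\ell(r\theta)=r^{2-d-\ell}a_\ell(\theta),\qquad a_\ell\in E_\ell,\]
in which $\|a_\ell\|$ grows at most exponentially. We measure them by
\[M_R(h)=\sum_\ell\jb\ell^{1+d/2}R^\alpha\|h_\ell(R\cdot)\|,\]
which tends to $0$ as $R\to\infty$. For $s>\frac{d+3}2$ we have $M_1(h)\le C\|h\|_{H^s(\Sp)}$.

We say that $u_n\to u$ in $\cN_\alpha$ (or $\cH_\alpha$) if, for some $R$, all these functions are solutions on $\{r>R\}$ and $\sup_{r>R}r^{\ell_0+d-2}|u_n-u|_1\to0$. Continuity will always mean sequential continuity.

Finally, fix $s>\frac{d+3}2$ and recall from \cite{CL} the norm
\[\|y\|_{Z_{s,r}}^2=\sum_\ell\jb\ell^{2s}r^{2(\ell+d-2)}\|P_\ell y\|^2.\]
We say that $u$ \emph{scatters} to $u_L\in\cH_0$ if $\|(u-u_L)(r\cdot)\|_{Z_{s,r/R}}\to0$ as $r\to\infty$, for some $R$. The coefficients of $u_L$ are then the limits of $r^{\ell+d-2}P_\ell u(r\cdot)$.

\subsection{Main result for general nonlinearities}

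\begin{thm}[Modified scattering operator]\label{main}
Assume \eqref{H}. There exist a bijection $\cW:\cH_\alpha\to\cN_\alpha$ and positive constants $b,\e_0,R_1,C$ with the following properties.

1) We have $\cW h=\sum_{\ell\ge\ell_0}(h_\ell+\rho_\ell)$, where $\rho_\ell$ depends only on $h_{\ell_0},\dots,h_\ell$. If $R\ge R_1$ and $M_R(h)\le\e_0$, the series converges in $C^1$ on $\{r\ge R\}$, its sum and its partial sums solve \eqref{eq} on $\{r>R\}$, and
\begin{equation}\label{mainest}
|\rho_\ell|_1\le C\jb\ell^{1+d/2}(R/r)^b\,\|h_\ell(r\cdot)\|\qquad\text{for }r\ge R.
\end{equation}

2) Nonlinear differences are asymptotic to linear differences: for all $h,h'\in\cH_\alpha$, as $r\to\infty$,
\[\sup_{|x|=r}\big|(\cW h-\cW h')-(h-h')\big|_1=O(r^{-b})\sup_{|x|=r}|h-h'|.\]

3) Both $\cW$ and $\cW^{-1}$ are continuous.
\end{thm}

By 2), the datum of a solution $u$ is computed recursively:
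\[a_\ell=\lim_{r\to\infty}r^{\ell+d-2}\big(u-\cW(h_{\ell_0}+\dots+h_{\ell-1})\big)(r\cdot).\]
Estimate \eqref{mainest} replaces the convergence in $Z_{s,r/R}$. Each multipole still has a correction of lower order than itself, but $\rho_\ell$ need not be a spherical harmonic of degree $\ell$.

Here are some cases where \eqref{H} holds.
\begin{itemize}
\item $f=f(u,\nabla u)$ is of class $C^{1,\gamma}$ with $f(0)=0$ and $Df(0)=0$. One can take $\alpha=2/\gamma$.
\item $f$ is a monomial of degree $n\ge2$, and of degree $q$ in $\nabla u$, with $(n-1)\alpha+q\ge2$. Thus all decaying harmonic functions are admissible data for $\Delta u=(\partial_1u)^2$, in any dimension. No null condition is needed.
\item $f$ is quadratic in $\nabla u$ with coefficients Lipschitz in $u$, and $\alpha=0$. This covers $H$-systems and harmonic maps, in a chart centered at the limit value. A $C^2$ harmonic map of finite energy into a smooth compact manifold has the required decay, by \cite{SU} if $d=2$ and by the bound $|\nabla u|\le Cr^{-d/2}$ given by $\e$-regularity \cite{Sc} if $d\ge3$. The target need not be analytic.
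\end{itemize}

\begin{remark}
The map $\cW$ depends on the choice of a cutoff. We do not claim that it is unique, that it commutes with translations, or that it agrees with the operator of \cite{CL} where the latter is defined. Corollary \ref{crit} shows that this last property is in general incompatible with continuity.
\end{remark}

\subsection{Main results on the semilinear equation}

Consider real solutions of
\begin{equation}\label{pow}
\Delta u=\kappa|u|^{p-1}u,\qquad\kappa\ne0,\quad p>1,
\end{equation}
and put $\alpha=\frac2{p-1}$ and $\nu=(d-2)p-d$. We will see that every $u\in\cN_\alpha$ has a \emph{mass} $m(u)=\lim_{r\to\infty}r^{d-2}u$.

\begin{thm}[All dimensions and all exponents]\label{power}
Let $d\ge2$ and let $p>1$ be real.

1) Theorem \ref{main} applies to \eqref{pow}, with a map $\cW$ which commutes with $O(d)$, with $u\mapsto-u$ and with the scalings $u\mapsto\lambda^\alpha u(\lambda\cdot)$. The set $\cN_\alpha$ contains every solution with $u=O(r^{-\alpha-\eta})$, $\eta>0$. If $\alpha-(d-2)\notin\N$, it contains every solution with $u=o(r^{-\alpha})$.

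2) For $u\in\cN_\alpha\setminus\{0\}$, the following are equivalent:
\begin{itemize}
\item[(a)] $u$ scatters;
\item[(b)] for each $\ell$, $r^{\ell+d-2}P_\ell u(r\cdot)$ remains bounded as $r\to\infty$;
\item[(c)] $\nu>0$, and either $p$ is an odd integer or $m(u)\ne0$.
\end{itemize}

3) Let $\nu>0$. Then $u\mapsto u_L$ is a bijection between the solutions and the harmonic germs of nonzero mass, and $\|(u-u_L)(r\cdot)\|_{Z_{s,r/R}}=O(r^{-\nu})$. If $p$ is an odd integer, the same holds for zero mass.
\end{thm}

For integer $p$, part 3) is essentially \cite[Theorem 1.4]{CL}. By (b), the failure of scattering cannot be cured by changing the way the modes are summed.

The condition $o(r^{-\alpha})$ cannot be weakened to $O(r^{-\alpha})$, since $cr^{-\alpha}$ is a solution for suitable $c$ and $\kappa$ when $\alpha\neq d-2$. When $\alpha=d-2$, logarithmic corrections occur \cite{Ve}. If $\kappa>0$ and $\nu>0$, no decay assumption is needed at all. Indeed $u\to0$ by the Keller--Osserman bound and $|u|$ is subharmonic, so that $u=O(r^{2-d})$.

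\begin{cor}[Energy critical equation]\label{crit}
Let $d\ge3$ and $p=\frac{d+2}{d-2}$. The germs at infinity of $\dot H^1$ solutions of \eqref{pow} form the set $\cN_\alpha$, and $\cW$ is a bicontinuous bijection from the harmonic germs tending to zero onto this set.

All these solutions scatter if and only if $d\in\{3,4\}$. If $d\ge5$, a nonzero solution scatters if and only if its mass is nonzero, and the map $u\mapsto u_L$ has no continuous extension to $\cN_\alpha$.
\end{cor}

There is no conflict with \cite{CL} in dimension $6$, where the nonlinearity considered is $u^2$ and not $|u|u$.

\subsection{Main result close to a point}

For analytic $f(u)$, local solutions are classified in \cite[Section 1.6]{CL} by the harmonic part of their Fischer decomposition. The case of harmonic maps in dimension $d\ge3$ is left open there, and a null condition is suggested as a possible tool. It turns out that no structure is required.

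\begin{thm}\label{point}
Let $f$ be real analytic near $(0,y_0,\xi_0)$. For every harmonic germ $h$ at $0$ with $(h,\nabla h)(0)=(y_0,\xi_0)$, there is a unique germ of solution of \eqref{eq} of the form $u=h+|x|^2g$ with $g$ analytic. Every germ of $C^2$ solution with $(u,\nabla u)(0)=(y_0,\xi_0)$ is obtained from exactly one $h$.
\end{thm}

For linear equations this is due to Ebenfelt and Shapiro \cite{ES}; see also \cite{ER}. Our proof combines their use of the Fischer norm with a contraction argument.

\section{The linear flow and its Green operators}

On the cylinder $\cC=\R\times\Sp$, put $v(t,\theta)=e^{\alpha t}u(e^t\theta)$ and $Jv=(v,\partial_tv,\nabla_\theta v)$. Then $|Jv|$ is comparable to $r^\alpha|u|_1$, and $r^{\alpha+2}\Delta u=Lv$, where
\[L=(\partial_t-\alpha)(\partial_t-\alpha+d-2)+\Delta_\Sp.\]
On the mode $\ell$, this operator is
\[(\partial_t+\mu_\ell)(\partial_t-\ell-\alpha),\qquad\mu_\ell=\ell+d-2-\alpha.\]
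Thus $\mu_\ell>0$ exactly when $\ell\ge\ell_0$. The multipoles become $h_\ell=e^{-\mu_\ell t}a_\ell$, and the standard bounds on spherical harmonics give
\begin{equation}\label{sph}
\|Jh_\ell(t)\|\le C\jb\ell e^{-\mu_\ell t}\|a_\ell\|,\qquad|Jh_\ell|\le C\jb\ell^{d/2}e^{-\mu_\ell t}\|a_\ell\|.
\end{equation}
Let $L^2_\sigma$ be the space with norm $\|g\|_\sigma=\|e^{\sigma t}g\|_{L^2(\cC)}$, and $H^1_\sigma=\{w:Jw\in L^2_\sigma\}$. Call $\sigma$ \emph{admissible} if $\sigma>-\alpha$ and $\sigma$ is none of the $\mu_\ell$, $\ell\in\N$. The three lemmas of this section are variants of classical facts \cite{AN}. We prove them because the uniformity in $\sigma$ is essential.

\begin{lem}\label{green}
Let $\sigma$ be admissible and $g\in L^2_\sigma$. There is a unique $w=G_\sigma g\in H^1_\sigma$ with $Lw=g$, and $\|Jw\|_\sigma\le C\|g\|_\sigma$. The constant depends only on $d$, $\alpha$ and lower bounds for $\sigma+\alpha$ and $\min_\ell|\sigma-\mu_\ell|$.

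If $\sigma<\sigma'$ are admissible and $g\in L^2_\sigma\cap L^2_{\sigma'}$, then
\begin{equation}\label{res}
G_\sigma g-G_{\sigma'}g=\sum_{\sigma<\mu_\ell<\sigma'}e^{-\mu_\ell t}a_\ell,\qquad a_\ell=\frac{-1}{2\ell+d-2}\int_\R e^{\mu_\ell t}P_\ell g(t)\,dt.
\end{equation}
\end{lem}

\begin{proof}
After a Fourier transform in $t$, the operator $e^{\sigma t}Le^{-\sigma t}$ acts on the mode $\ell$ as multiplication by
\[(i\tau-\sigma+\mu_\ell)(i\tau-\sigma-\ell-\alpha).\]
The first factor is bounded away from zero. The second has modulus at least $c(1+|\tau|+|\sigma|+\ell)$, which dominates the multiplier of $J$. Plancherel's theorem gives the first assertion. Formula \eqref{res} follows, mode by mode, by moving the line of integration in the inverse transform. The only poles crossed are the simple ones coming from the first factor.
\end{proof}

We now fix
\[\eta_0=\min(1,\mu_{\ell_0}),\qquad b=\frac{\gamma\eta_0}2\le\frac12,\qquad\Sigma=\{\mu_\ell\pm b:\ell\ge\ell_0\}.\]
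Each $\sigma\in\Sigma$ satisfies $\sigma\ge b$ and is at distance at least $b$ from all the $\mu_\ell$. So Lemma \ref{green} holds on $\Sigma$ with a single constant $C_0\ge1$. We put $\e=1/(2C_0)$.

We will also use an interior estimate. If $w\in H^1_{\rm loc}$ satisfies $|Lw|\le|Jw|+|g|$, with $g$ bounded, in a ball $B\subset\cC$ of center $P$ and radius $\varrho\le1$, then $w$ is $C^1$ in $B$ and
\begin{equation}\label{loc}
|Jw(P)|\le C\varrho^{-d/2}\|Jw\|_{L^2(B)}+C\sup_B|g|.
\end{equation}
To see this, rescale $(w-\bar w)/\varrho$ to the unit ball, where $\bar w$ is the mean of $w$ on $B$. Then apply the Poincar\'e inequality and finitely many interior $W^{2,q}$ estimates.

\begin{lem}\label{abs}
Let $\sigma\in\Sigma$, $w\in H^1_\sigma$ and $|Lw|\le\e|Jw|+|g|$, with $e^{\sigma t}g\in L^2\cap L^\infty$. Then, with $C$ independent of $\sigma$,
\[\|Jw\|_\sigma\le2C_0\|g\|_\sigma,\qquad\sup e^{\sigma t}|Jw|\le C(1+\sigma)^{d/2}\|g\|_\sigma+C\sup e^{\sigma t}|g|.\]
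\end{lem}

\begin{proof}
We have $w=G_\sigma Lw$, so $\|Jw\|_\sigma\le\frac12\|Jw\|_\sigma+C_0\|g\|_\sigma$. Then use \eqref{loc} with $\varrho=1/(1+\sigma)$. On such a ball the weight varies by a bounded factor.
\end{proof}

From now on, $\chi_T(t)=\chi(t-T)$, where $\chi$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{lem}\label{lead}
Let $\eta>0$ and $0<\beta\le1$. Assume that, for large $t$, $w$ is $C^1$, $|Jw|\le Ce^{-\eta t}$ and $|Lw|\le Ce^{-\beta t}|Jw|$. Then either $w=0$ for large $t$, or there are $k\ge\ell_0$ and $a\in E_k\setminus\{0\}$ such that
\[|J(w-e^{-\mu_kt}a)|=O(e^{-(\mu_k+\beta')t})\qquad\text{for all }\beta'<\beta.\]
\end{lem}

\begin{proof}
Take $T$ so large that $Ce^{-\beta T}\le\e$, and let $W=\chi_Tw$. Then $|LW|\le\min(\e,Ce^{-\beta t})|JW|+|g|$, with $g$ bounded and supported in $\{T\le t\le T+1\}$. Let $\bar\sigma=\sup\{\sigma:W\in H^1_\sigma\}\ge\eta$.

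If $\bar\sigma=\infty$, Lemma \ref{abs} gives $\|JW\|_\sigma\le Ce^{\sigma(T+1)}$ for all $\sigma\in\Sigma$. Letting $\sigma\to\infty$, we get $w=0$ for $t>T+1$.

Otherwise, take admissible weights $0<\sigma<\bar\sigma<\sigma'<\bar\sigma+\beta$. Then $LW\in L^2_\sigma\cap L^2_{\sigma'}$, so $W-G_{\sigma'}LW$ is the finite sum in \eqref{res}. This sum is not zero, since $W\notin H^1_{\sigma'}$. Taking $\sigma,\sigma'$ close to $\bar\sigma$ shows that $\bar\sigma=\mu_k$ for some $k\ge\ell_0$, with a coefficient $a\ne0$. Taking then $\sigma'=\mu_k+\beta'$ with $0<\beta'<\beta$ gives $W-e^{-\mu_kt}a\in H^1_{\mu_k+\beta'}$. We conclude with \eqref{loc}.
\end{proof}

\section{Modified scattering in conformal variables}\label{s:conf}

In this section we consider, on the whole cylinder, an equation
\begin{equation}\label{cyl}
Lv=F(t,\theta,Jv),
\end{equation}
where $F$ is measurable, $F(t,\theta,0)=0$ and, omitting $(t,\theta)$ from the notation,
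\begin{equation}\label{F}
|F(z)-F(z')|\le\min\big\{\e,\ K(|z|+|z'|+e^{-t})^\gamma\big\}\,|z-z'|\qquad\text{for all }z,z'.
\end{equation}
Let $\cN$ be the set of germs at $t=+\infty$ of solutions with $|Jv|=O(e^{-\eta t})$ for some $\eta>0$, and let $\cH$ be the same set for $F=0$. Convergence is as in the introduction. Constants may depend on $d,N,\alpha,\gamma,K$, but not on $\ell$ or $T$.

Lemma \ref{lead} applies to the difference of any two elements of $\cN$. In particular every $v\in\cN$ satisfies $|Jv|=O(e^{-\mu_{\ell_0}t})$.

Put $\omega(t)=\min(1,e^{-2bt})$. Let $T\ge0$, and let $z,z'$ be functions on $\cC$ bounded by $Me^{-\eta_0(t-T)}$ for $t\ge T+2$. Since $\gamma\eta_0=2b$, \eqref{F} gives, on all of $\cC$,
\begin{equation}\label{om}
|F(z)-F(z')|\le C_M\,\omega(t-T)|z-z'|.
\end{equation}
This will be combined with the identity
\begin{equation}\label{id}
e^{bt}\omega(t-T)=e^{bT}e^{-b|t-T|}.
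\end{equation}

\subsection{Construction of the nonlinear solutions}

\begin{prop}\label{constr}
Let $h=\sum h_\ell\in\cH$. There is a unique sequence $\rho_\ell\in H^1_{\mu_\ell+b}$, $\ell\ge\ell_0$, such that all the functions
\[U_\ell=\sum_{j=\ell_0}^\ell(h_j+\rho_j)\]
solve \eqref{cyl} on $\cC$. The function $\rho_\ell$ depends only on $h_{\ell_0},\dots,h_\ell$. There are $C_1,C_2,\e_0>0$ such that, if $T\ge0$ and $M_{e^T}(h)\le\e_0$, then
\begin{align}
|J\rho_\ell|&\le C_1\jb\ell^{1+d/2}\|a_\ell\|e^{-\mu_\ell t}e^{-b(t-T)}&&\text{on }\cC,\label{rho}\\
\sum_\ell\big(|Jh_\ell|+|J\rho_\ell|\big)&\le C_2M_{e^T}(h)\,e^{-\mu_{\ell_0}(t-T)}&&\text{for }t\ge T.\label{sum}
\end{align}
\end{prop}

\begin{proof}
Fix $T$ with $M_{e^T}(h)\le\e_0$, and put $U_{\ell_0-1}=0$. The constant $C_1$ is determined below, independently of $\e_0$. We then choose $C_2$ so that \eqref{sph} and \eqref{rho} imply \eqref{sum}, and $\e_0\le1/C_2$.

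Assume that $\rho_j$ has been constructed and satisfies \eqref{rho} for all $j<\ell$. Then $|JU_{\ell-1}|+|Jh_\ell|\le e^{-\eta_0(t-T)}$ for $t\ge T$. By \eqref{om} with $M=1$, the function
\[g=F(JU_{\ell-1}+Jh_\ell)-F(JU_{\ell-1})\]
satisfies $|g|\le C\omega(t-T)|Jh_\ell|$. Let $\sigma=\mu_\ell+b$. From \eqref{sph} and \eqref{id},
\[\|g\|_\sigma\le C\jb\ell e^{bT}\|a_\ell\|,\qquad\sup e^{\sigma t}|g|\le C\jb\ell^{d/2}e^{bT}\|a_\ell\|.\]
For $\rho\in H^1_\sigma$, the function $U_{\ell-1}+h_\ell+\rho$ solves \eqref{cyl} if and only if
\[\rho=G_\sigma\big[F(JU_{\ell-1}+Jh_\ell+J\rho)-F(JU_{\ell-1})\big].\]
The bracket is bounded by $\e|J\rho|+|g|$, and the right-hand side is a contraction of $H^1_\sigma$ with constant $C_0\e=\frac12$. Its unique fixed point is $\rho_\ell$, and Lemma \ref{abs} gives \eqref{rho}. The fixed point equation involves neither $T$ nor the $h_j$ with $j>\ell$.
\end{proof}

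We define $\cW h=\lim U_\ell$. By \eqref{sum}, the limit exists in $C^1$ on $\{t\ge T\}$, and $\cW h\in\cN$. Since $b\le1$, \eqref{rho} also gives
\[|J(\cW h-U_{\ell-1}-h_\ell)|=O(e^{-(\mu_\ell+b)t}).\]
If $h\ne h'$ and $k$ is the first index with $h_k\ne h_k'$, the two functions $U_{k-1}$ are the same. Hence
\begin{equation}\label{diff}
\big|J\big(\cW h-\cW h'-(h_k-h'_k)\big)\big|=O(e^{-(\mu_k+b)t}).
\end{equation}
In particular $\cW$ is injective.

\subsection{Asymptotic completeness}

The functions $U_\ell$ are defined on the whole cylinder and have controlled growth as $t\to-\infty$. This is what allows us to compare them with an arbitrary solution, uniformly in $\ell$.

\begin{prop}\label{compl}
Let $T\ge0$ and let $v$ solve \eqref{cyl} on $\{t>T\}$, with $|Jv|\le e^{-\eta_0(t-T)}$. Then there is $h\in\cH$, with
\begin{equation}\label{coef}
\|a_\ell\|\le Ce^{\mu_\ell(T+1)},
\end{equation}
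whose functions $U_\ell$ converge to $v$ on $\{t\ge T+2\}$. The constant does not depend on $v$.
\end{prop}

\begin{proof}
Let $V=\chi_Tv$. Then $g=LV-F(JV)$ is supported in $\{T\le t\le T+1\}$, and $|g|\le C$. We construct the $a_\ell$ by induction. Assume that $a_{\ell_0},\dots,a_{\ell-1}$ have been chosen so that $w=V-U_{\ell-1}$ satisfies
\begin{equation}\label{ind}
|Jw|=O(e^{-\mu_\ell t})\qquad\text{as }t\to+\infty.
\end{equation}
This holds for $\ell=\ell_0$.

\emph{Step 1. A uniform bound.} For $t<T$ we have $w=-\sum_{j<\ell}(h_j+\rho_j)$, and $\mu_j+b\le\mu_\ell-b$ for $j<\ell$. Together with \eqref{ind}, this shows that $w\in H^1_{\mu_\ell-b}$. Moreover
\begin{equation}\label{Lw}
Lw=F(JV)-F(JU_{\ell-1})+g.
\end{equation}
Lemma \ref{abs} therefore gives
\begin{equation}\label{wb}
\|Jw\|_{\mu_\ell-b}\le Ce^{(\mu_\ell-b)(T+1)},\qquad|Jw|\le C\jb\ell^{d/2}e^{-(\mu_\ell-b)(t-T-1)}.
\end{equation}
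If $\ell>\ell_0$, then $\mu_\ell-b\ge\eta_0+\ell-\ell_0-\frac12$. The second bound then implies
\[|JU_{\ell-1}|\le Ce^{-\eta_0(t-T)}\qquad\text{for }t\ge T+2,\]
with $C$ independent of $\ell$. This is also true for $\ell=\ell_0$, where $U_{\ell-1}=0$.

\emph{Step 2. The next coefficient.} By Step 1, \eqref{om} and \eqref{Lw},
\[|Lw|\le C\omega(t-T)|Jw|+|g|.\]
As $e^{2bt}\omega(t-T)$ is bounded, $Lw\in L^2_{\mu_\ell-b}\cap L^2_{\mu_\ell+b}$. By \eqref{res}, there is $h_\ell=e^{-\mu_\ell t}a_\ell$ such that $w-h_\ell\in H^1_{\mu_\ell+b}$. Using \eqref{id}, the Cauchy--Schwarz inequality and \eqref{wb}, we get
\[\|a_\ell\|\le\int_\R e^{\mu_\ell t}\|Lw(t)\|\,dt\le Ce^{bT}\|Jw\|_{\mu_\ell-b}+Ce^{\mu_\ell(T+1)}\le Ce^{\mu_\ell(T+1)}.\]

\emph{Step 3. Conclusion.} Let $\rho_\ell$ and $U_\ell$ be given by Proposition \ref{constr} for the finite sum $h_{\ell_0}+\dots+h_\ell$. Then $V-U_\ell=w-h_\ell-\rho_\ell\in H^1_{\mu_\ell+b}$. The germs of $V$ and $U_\ell$ both belong to $\cN$. By Lemma \ref{lead}, their difference either vanishes or has a leading term, whose degree must be at least $\ell+1$. This is \eqref{ind} at rank $\ell+1$.

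By \eqref{coef}, $h=\sum h_\ell$ belongs to $\cH$. By \eqref{wb}, $U_\ell\to v$ on $\{t\ge T+2\}$.
\end{proof}

Every $v\in\cN$ satisfies the assumption of Proposition \ref{compl} for large $T$. Hence $\cW:\cH\to\cN$ is a bijection.

\subsection{Continuity}

\begin{prop}\label{cont}
The maps $\cW$ and $\cW^{-1}$ are continuous.
\end{prop}

\begin{proof}
Note that $h^n\to h$ in $\cH$ if and only if $a^n_\ell\to a_\ell$ for each $\ell$ and $\|a_\ell^n\|\le Ce^{\mu_\ell T}$ for some $C,T$ independent of $n$ and $\ell$.

Assume this. After increasing $T$, we have $M_{e^T}(h^n)\le\e_0$, and the series defining these quantities converge uniformly in $n$. We show by induction that $JU^n_\ell\to JU_\ell$ locally uniformly on $\cC$. Let $\sigma=\mu_\ell+b$. We have
\[|L(\rho^n_\ell-\rho_\ell)|\le\e|J(\rho^n_\ell-\rho_\ell)|+|g_n|,\]
where
\[g_n=F(JU^n_{\ell-1}+Jh^n_\ell+J\rho_\ell)-F(JU^n_{\ell-1})-L\rho_\ell.\]
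By the induction hypothesis, $g_n\to0$ locally uniformly. As in Proposition \ref{constr},
\[e^{\sigma t}|g_n|\le2\e e^{\sigma t}|J\rho_\ell|+C_{\ell,T}\,e^{-b|t-T|},\]
with a constant independent of $n$. So $\|g_n\|_\sigma\to0$ by dominated convergence. Lemma \ref{abs} and \eqref{loc} complete the induction. The bound \eqref{rho} is uniform in $n$, and it controls both the large values of $t$ and the large values of $\ell$. Thus
\[\sup_{t\ge T}e^{\mu_{\ell_0}t}|J(\cW h^n-\cW h)|\to0.\]

Conversely, let $v_n=\cW h^n\to v=\cW h$. Proposition \ref{compl} applies to all the $v_n$ with the same $T$, so the $a_\ell^n$ satisfy \eqref{coef} uniformly. Any subsequence of $(h^n)$ thus has a further subsequence converging in $\cH$ to some $h'$. By the first part, $\cW h'=v$, so $h'=h$. Hence $a^n_\ell\to a_\ell$ for each $\ell$, and $h^n\to h$.
\end{proof}

\section{Modified scattering close to infinity}

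\begin{proof}[Proof of Theorem \ref{main}]
In conformal variables, \eqref{eq} reads $Lv=F_0(t,\theta,Jv)$. After changing $K$, assumption \eqref{H} says that
\[|F_0(z)-F_0(z')|\le K(|z|+|z'|+e^{-t})^\gamma|z-z'|\]
for $t\ge T_1$ and $|z|,|z'|\le\delta$. We may take $T_1\ge0$ so large and $\delta$ so small that $K(2\delta+e^{-T_1})^\gamma\le\e$.

Let $\pi$ be the nearest point projection on the ball $\{|z|\le\delta\}$. It is $1$-Lipschitz, and $|\pi z|\le\min(|z|,\delta)$. Define
\[F(t,\theta,z)=F_0(t,\theta,\pi z)\quad\text{for }t\ge T_1,\qquad F=0\quad\text{for }t<T_1.\]
Then $F$ satisfies \eqref{F}, and the two equations coincide where $t\ge T_1$ and $|Jv|\le\delta$. They therefore have the same decaying germs and the same convergent sequences of such germs. So Section \ref{s:conf} provides a bijection $\cW:\cH_\alpha\to\cN_\alpha$.

Take $R_1=e^{T_1}$ and decrease $\e_0$ so that $C_2\e_0\le\delta$. Then 1) follows from \eqref{rho} and \eqref{sum}. For 2), let $k$ be as in \eqref{diff}. It suffices to observe that
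\[|h-h'-(h_k-h_k')|_1=O(r^{1-d-k}),\qquad\sup_{|x|=r}|h-h'|\ge r^{2-d-k}\|a_k-a_k'\|.\]
Finally, 3) is Proposition \ref{cont}.
\end{proof}

\section{Applications to the semilinear equation}

\subsection{Symmetries and decay}

\begin{proof}[Proof of Theorem \ref{power} 1)]
Equation \eqref{pow} satisfies \eqref{H} with $\gamma=\min(1,p-1)$, and becomes $Lv=\kappa|v|^{p-1}v$. No cutoff in $t$ is needed. We take $F=\kappa|\pi v|^{p-1}\pi v$, where $\pi$ is the projection on a small interval $[-\delta,\delta]$. Then \eqref{F} holds.

The truncated equation and the spaces $H^1_\sigma$ are invariant under $O(d)$, under $v\mapsto-v$, and under the translations in $t$, which correspond to the scalings. By the uniqueness in Proposition \ref{constr}, $\cW$ commutes with these symmetries.

By interior estimates, $v=O(e^{-\eta t})$ implies $|Jv|=O(e^{-\eta t})$, and $v\to0$ implies $Jv\to0$. It remains to treat the case where $v\to0$ and no $\mu_\ell$ vanishes. Fix $0<\sigma<\min(\alpha,\min_\ell|\mu_\ell|)$. The function $W=\chi_Tv$ belongs to $H^1_{-\sigma}$ and satisfies
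\[LW=BW+g,\qquad B=\kappa|v|^{p-1}\mathbf 1_{t>T},\]
with $g$ bounded and compactly supported. For large $T$, $\sup|B|$ is so small that the two series
\[\sum_{n\ge0}(G_{\pm\sigma}B)^nG_{\pm\sigma}g\]
converge in $H^1_{\pm\sigma}$. By \eqref{res} they have the same terms, and the one with weight $-\sigma$ has sum $W$. Hence $W\in H^1_\sigma$, and $|Jv|=O(e^{-\sigma t})$ by \eqref{loc}.
\end{proof}

By Lemma \ref{lead}, every nonzero $u\in\cN_\alpha$ satisfies
\begin{equation}\label{Y}
u(r\theta)=r^{2-d-k}\big(Y(\theta)+o(1)\big),\qquad Y\in E_k\setminus\{0\},\quad k\ge\ell_0,
\end{equation}
uniformly in $\theta$. So the mass exists, and it is nonzero exactly when $k=0$.

\subsection{Solutions which scatter}

We adapt the method of \cite{CL}. The nonlinearity has to be analytic only near the leading term of the solution.

\begin{prop}\label{plain}
Let $d\ge3$, $\nu>0$, $m\in\R$ and $f:\R\to\R$. Assume that, for large $r$ and for $y$ in a fixed neighborhood of $m$,
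\[r^{d+\nu}f(r^{2-d}y)=\sum_{n\ge0}g_n(r)(y-m)^n,\]
where the $g_n$ are continuous and $|g_n|\le M^{n+1}$. Then every solution of $\Delta u=f(u)$ with $r^{d-2}u\to m$ scatters, with $\|(u-u_L)(r\cdot)\|_{Z_{s,r/R}}=O(r^{-\nu})$. The map $u\mapsto u_L$ is a bijection from the germs of such solutions onto the harmonic germs of mass $m$.
\end{prop}

This applies, for every $m$, to the analytic nonlinearities of \cite[Theorem 1.1]{CL}, and provides the converse of that existence result.

\begin{proof}
\emph{Step 1. An algebra.} Let $X$ be the Banach space of functions $\phi$ on $[0,\infty)\times\Sp$ whose components $P_\ell\phi$ are continuous and satisfy
\[\|\phi\|_X=\sum_\ell\jb\ell^s\sup_{t\ge0}e^{\ell t}\|P_\ell\phi(t)\|<\infty.\]
Its elements are bounded and continuous. Let $y\in E_i$ and $y'\in E_j$ with $i\le j$. Then $P_\ell(yy')=0$ unless $j-i\le\ell\le j+i$. The upper bound is a matter of degree, and the lower bound follows by symmetry of the triple integral. For each of these $2i+1$ values of $\ell$,
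\[\jb\ell^se^{\ell t}\|P_\ell(yy')\|\le C\jb j^s\jb i^{(d-2)/2}e^{(i+j)t}\|y\|\|y'\|.\]
Since $s\ge d/2$, it follows that $\|\phi\psi\|_X\le C\|\phi\|_X\|\psi\|_X$.

For $r=Re^t$, put $\phi(t,\theta)=r^{d-2}u(r\theta)$. With $L$ taken for $\alpha=d-2$, the equation is
\[L\phi=R^{-\nu}e^{-\nu t}\Gamma_R(\phi),\qquad\Gamma_R(\phi)=\sum_ng_n(Re^t)(\phi-m)^n.\]
On a small ball $\mathcal B\subset X$ centered at the constant $m$, the map $\Gamma_R:\mathcal B\to X$ is bounded and Lipschitz, uniformly for large $R$. Define $\Phi$ by
\[P_\ell\Phi\psi(t)=\int_t^\infty\frac{e^{\ell(\tau-t)}-e^{-(\ell+d-2)(\tau-t)}}{2\ell+d-2}\,e^{-\nu\tau}P_\ell\psi(\tau)\,d\tau.\]
Then $L\Phi\psi=e^{-\nu t}\psi$ and $\|e^{\nu t}\Phi\psi\|_X\le\nu^{-1}\|\psi\|_X$.

\emph{Step 2. Existence.} Let $u_L$ be a harmonic germ of mass $m$. The corresponding $\phi_L$ tends to $m$ in $X$ as $R\to\infty$. For large $R$, the equation
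\begin{equation}\label{fix}
\phi=\phi_L+R^{-\nu}\Phi\Gamma_R(\phi)
\end{equation}
has a solution in $\mathcal B$, by contraction. Any such solution satisfies $e^{\nu t}(\phi-\phi_L)\in X$, which implies the stated scattering estimate.

\emph{Step 3. Completeness.} Let $u$ be a solution with $r^{d-2}u\to m$. On a fixed thin annulus around $\Sp$, the function $u_R=R^{d-2}u(R\cdot)$ solves
\[\Delta u_R=R^{-\nu}\sum_ng_n(R)(u_R-m)^n.\]
This nonlinearity is bounded in every $C^k$, uniformly in $R$. By interior estimates and interpolation, $\phi(0)=u_R|_\Sp\to m$ in $C^\infty(\Sp)$.

Let $D\psi=\sum e^{-\ell t}P_\ell\psi(0)$. This operator is bounded on $X$, and $D\phi\to m$ in $X$ as $R\to\infty$. For large $R$ we can thus solve, in $\mathcal B$,
\[\tilde\phi=D\phi+R^{-\nu}(1-D)\Phi\Gamma_R(\tilde\phi).\]
This is \eqref{fix} with $\phi_L=D\phi-R^{-\nu}D\Phi\Gamma_R(\tilde\phi)$. So the corresponding solution $\tilde u$ scatters. Moreover $\tilde u=u$ on $\{r=R\}$.

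The difference $w=u-\tilde u$ satisfies
\begin{equation}\label{pot}
|\Delta w|\le Cr^{-2-\nu}|w|,
\end{equation}
with $C$ independent of $R$, and $A=\sup_{r\ge R}r^{d-2}|w|$ is finite. The maximum principle gives
\[|w|\le\frac{CA}{\nu(\nu+d-2)}\,r^{2-d}(R^{-\nu}-r^{-\nu}).\]
For large $R$ this forces $A=0$, so $u=\tilde u$.

\emph{Step 4. Injectivity.} The difference $w$ of two distinct germs of mass $m$ satisfies \eqref{pot}. By Lemma \ref{lead} with $\alpha=0$, some $r^{k+d-2}P_kw(r\cdot)$ has a nonzero limit. So the two scattering data differ.
\end{proof}

For \eqref{pow} we have $r^{d+\nu}f(r^{2-d}y)=\kappa|y|^{p-1}y$. This is analytic near every $m\ne0$, and near $m=0$ if $p$ is an odd integer. This proves Theorem \ref{power} 3), and the implication (c)$\Rightarrow$(a).

\subsection{Solutions which do not scatter}

\begin{proof}[End of the proof of Theorem \ref{power}]
Clearly (a) implies (b). Assume that (c) fails, and let $k,Y$ be as in \eqref{Y}. Then $k\ge1$: either $m(u)=0$, or $\nu\le0$, in which case $\alpha\ge d-2$ and $\ell_0\ge1$. We claim that there is $\ell$ such that
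\begin{equation}\label{claim}
q:=P_\ell(|Y|^{p-1}Y)\ne0\qquad\text{and}\qquad\beta:=\ell+d-p(k+d-2)\ge0.
\end{equation}

Suppose first that $p$ is not an odd integer. As $Y$ changes sign, some ball of $\Sp$ contained in $\{Y>0\}$ touches $\{Y=0\}$. By Hopf's lemma, $\nabla Y\ne0$ at the contact point. There $Y$ is a local coordinate, so $|Y|^{p-1}Y$ is not $C^\infty$. It therefore has infinitely many nonzero components, and \eqref{claim} holds for a large $\ell$.

Suppose now that $p$ is an odd integer, so that $\nu\le0$. Take $\ell=kp$, which gives $\beta=-\nu\ge0$. Let $H$ be the homogeneous harmonic polynomial extending $Y$. If $q=0$, then $|x|^2$ divides $H^p$. Since $|x|^2$ is prime in $\R[x_1,\dots,x_d]$, it divides $H$. This is impossible for a nonzero harmonic polynomial, and the claim follows.

For this $\ell$, and with $t=\log r$, let $y(t)$ be the scalar product of $r^{\ell+d-2}P_\ell u(r\cdot)$ with $\kappa q$ in $L^2(\Sp)$. By \eqref{pow} and \eqref{Y},
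\[y''-(2\ell+d-2)y'=\kappa^2e^{\beta t}\big(\|q\|^2+o(1)\big)\ge c>0\]
for large $t$. Integrate this against $\psi(t/T)$, where $\psi\in C_c^\infty(1,2)$ is nonnegative and nonzero. The right-hand side gives at least $c'T$. If $y$ were bounded, the left-hand side would give $O(1)$ as $T\to\infty$, after integration by parts. So $y$ is unbounded and (b) fails.
\end{proof}

\subsection{The energy critical equation}

\begin{proof}[Proof of Corollary \ref{crit}]
Here $\alpha=\frac{d-2}2$, $\ell_0=0$ and $\nu=2$. The elements of $\cN_\alpha$ satisfy $|u|_1=O(r^{2-d})$, so they have finite energy.

Conversely, the Kelvin transform of an $\dot H^1$ solution is an $H^1$ solution of the same equation in a punctured ball. It is a solution in the whole ball, since a point has zero capacity. Such solutions are locally bounded \cite{Tr,BK}. So $u=O(r^{2-d})$ and $u\in\cN_\alpha$.

The exponent $p$ is an odd integer only for $d=3,4$, and nonzero solutions of zero mass exist by Theorem \ref{main}. In view of Theorem \ref{power}, only the last assertion remains to be proved.

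Let $d\ge5$, and let $\varphi$ solve $\varphi''=\kappa|\varphi|^{p-1}\varphi$ near $0$, with $\varphi(0)=0$ and $\varphi'(0)=1$. By Kelvin invariance, for small $c$,
\[u_c(x)=|x|^{2-d}\varphi\big(c+x_1/|x|^2\big)\]
solves \eqref{pow} near infinity, and $u_c\to u_0$ in $\cN_\alpha$ as $c\to0$. For $c\ne0$, the mass $\varphi(c)$ is nonzero and $\varphi$ is smooth near $c$. By Taylor's formula, the scattering datum of $u_c$ has coefficients
\[a_\ell=\frac{\varphi^{(\ell)}(c)}{\ell!}\,P_\ell(\theta_1^\ell),\]
and $P_\ell(\theta_1^\ell)\ne0$ because $|x|^2$ does not divide $x_1^\ell$.

If $u\mapsto u_L$ had a continuous extension, every $\varphi^{(\ell)}(c)$ would have a limit as $c\to0$, and $\varphi$ would be $C^\infty$. The same would then be true of $|\varphi|^{p-1}\varphi$. Since $\varphi'(0)\neq0$ and $p$ is not an odd integer, this is a contradiction.
\end{proof}

\section{Scattering close to zero}

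\begin{proof}[Proof of Theorem \ref{point}]
For a homogeneous polynomial $q=\sum q_\beta x^\beta$ of degree $n$, let
\[[q]^2=\sum_\beta\frac{\beta!}{n!}\,q_\beta^2.\]
This is the Euclidean norm of the associated symmetric tensor. Hence
\[[qq']\le[q][q'],\qquad[\partial_iq]\le n[q],\qquad[x^\beta]\le1,\]
and $|q(x)|\le[q]|x|^n$ for $x\in\mathbb C^d$. The series $w=\sum w_n$ of homogeneous polynomials such that $\|w\|_R=\sum R^n[w_n]<\infty$ therefore form a Banach algebra $\mathcal A_R$. The union of the $\mathcal A_R$, $R>0$, is the set of analytic germs. Vector valued functions are treated componentwise.

In degree $n$, let
\[Aq=\Delta(|x|^2q)=(2d+4n)q+|x|^2\Delta q.\]
For the Fischer product $\sum\beta!\,q_\beta q'_\beta$, multiplication by $|x|^2$ is the adjoint of $\Delta$. So $|x|^2\Delta$ is nonnegative, $A$ is invertible, and $[A^{-1}q]\le[q]/(2d+4n)$. The operator $Q=|x|^2A^{-1}$ is a right inverse of $\Delta$. The factor $2d+4n$ absorbs one derivative, so that
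\[\|Qw\|_R\le CR^2\|w\|_R,\qquad\|\nabla Qw\|_R\le CR\|w\|_R.\]

A germ $u=h+|x|^2g$, with $g$ analytic, solves \eqref{eq} if and only if $w=\Delta u=Ag$ satisfies
\[w=f(x,h+Qw,\nabla h+\nabla Qw).\]
Fix $M>|f(0,y_0,\xi_0)|$. The arguments of $f$ tend to $(0,y_0,\xi_0)$ in $\mathcal A_R$ as $R\to0$, uniformly for $\|w\|_R\le M$. For small $R$, the right-hand side thus maps the ball $\{\|w\|_R\le M\}$ into itself, with Lipschitz constant $O(R)$. This gives existence. Every analytic solution $w$ lies in this ball for small $R$, which gives uniqueness.

Conversely, a $C^2$ solution $u$ is smooth by elliptic regularity, hence analytic \cite{Fr}. Since $A$ is invertible, $h=u-Q\Delta u$ is the only harmonic germ such that $u-h$ is $|x|^2$ times an analytic germ. It has the same value and gradient at $0$ as $u$.
\end{proof}

\end{document}
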